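\documentclass[a4paper]{scrartcl}
\usepackage[utf8]{inputenc}
\usepackage{amsmath}
\usepackage{amssymb}
\usepackage{amsthm}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{theorem}{Theorem}[section]
\theoremstyle{remark}
\newtheorem{remark}{Remark}[section]
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\mm}{mm}
\DeclareMathOperator{\diag}{diag}
\newcommand{\G}{\mathcal{G}}
\newcommand{\U}{\mathcal{U}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\eps}{\varepsilon}
\numberwithin{equation}{section}

\begin{document}
\title{Asymptotics for the success probability of the quantum approximate optimization algorithm on random constraint satisfaction problems}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\paragraph{Abstract} We determine the exponential rate of the average probability with which the quantum approximate optimization algorithm of fixed depth solves a random Boolean constraint satisfaction problem. For random \(k\)-SAT, Boulebnane and Montanaro found this rate when \(k\) is a power of two and the phase angles are small. We prove that it exists for every distribution of constraints, every depth and all angles, and that it is given by a minimax over cycles in a general linear group. For almost all mixing angles and all phase angles it is the action of a positive semidefinite solution of the saddle point equations. For \(k\)-SAT we give a criterion under which this solution is the continuation of the small-angle one. We also prove that the continuation can give the wrong rate, already at depth one.

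\section{Introduction}

The quantum approximate optimization algorithm (QAOA) of Farhi, Goldstone and Gutmann \cite{FGG}, anticipated by Hogg \cite{Hogg}, has been studied intensively on random instances (see, e.g., \cite{BGMZ}, \cite{BCMMV}, \cite{BM}, \cite{BSSP}). When it is used as an exact solver, its cost is governed by the exponentially small probability of measuring a satisfying assignment.

Let \(k\geq2\), \(r>0\), and let \(\sigma:\{0,1\}^k\to\{0,1\}\) be a random function with an arbitrary distribution, the value \(1\) meaning ``violated''. An instance on \(n\) variables consists of a Poisson\((rn)\) number of independent copies of \(\sigma\), each applied to \(k\) independent, uniformly chosen variables. Random \(k\)-SAT is the case in which \(\sigma\) is the indicator of a uniformly distributed point \(\mathbf e\in\{0,1\}^k\). Let \(H\) be the diagonal operator on \((\C^2)^{\otimes n}\) that counts violated constraints, and let \(\mathsf X\) be the Pauli matrix that flips a bit. For mixing angles \(\beta\in\R^p\) and phase angles \(\gamma\in\R^p\), the algorithm of depth \(p\) prepares the state
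\[\Psi=\big(e^{-i\beta_{p-1}\mathsf X/2}\big)^{\otimes n}e^{-i\gamma_{p-1}H/2}\cdots\big(e^{-i\beta_0\mathsf X/2}\big)^{\otimes n}e^{-i\gamma_0H/2}\,|+\rangle^{\otimes n}.\]
We are interested in the average success probability and its exponent,
\begin{equation}\label{def}P_n(\beta,\gamma)=\E\,\|\mathbf 1\{H=0\}\Psi\|^2,\qquad f(\beta,\gamma)=\lim_{n\to\infty}\frac1n\log P_n(\beta,\gamma).\end{equation}

Let \(S=\{0,1\}^{p+1}\) be the set of histories \(s=(s_0,\ldots,s_p)\) of one bit, and let \(q=2^{p+1}\). We put
\[b_s=\frac1{\sqrt2}\prod_{j=0}^{p-1}\langle s_{j+1}|e^{-i\beta_j\mathsf X/2}|s_j\rangle,\qquad \rho_{st}=b_s\overline{b_t}\,\mathbf 1\{s_p=t_p\},\]
\[\chi_\sigma(s^1,\ldots,s^k)=\big(1-\sigma(s^1_p,\ldots,s^k_p)\big)\prod_{j=0}^{p-1}e^{-i\gamma_j\sigma(s^1_j,\ldots,s^k_j)/2}.\]
The matrix \(\rho\) is positive semidefinite and its entries add up to one. For complex \(q\times q\) matrices \(h,\nu\) we write \((h,\nu)=\sum_{s,t}h_{st}\nu_{st}\) and define
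\[B(h)=\sum_{s,t}\rho_{st}e^{h_{st}},\qquad K(\nu)=r\,\E\sum_{s^1,t^1,\ldots,s^k,t^k}\chi_\sigma(s^1,\ldots,s^k)\overline{\chi_\sigma(t^1,\ldots,t^k)}\prod_{l=1}^k\nu_{s^lt^l}.\]
The action and the saddle point equations are
\begin{equation}\label{action}A(h,\nu)=\log|B(h)|+\Re\big(K(\nu)-(h,\nu)\big)-r,\end{equation}
\begin{equation}\label{SP}h=\nabla K(\nu),\qquad \nu=\frac{\nabla B(h)}{B(h)},\end{equation}
where \(\nabla\) denotes the matrix of complex partial derivatives.

Boulebnane and Montanaro \cite{BM} treated \(k\)-SAT with \(k\) a power of two and \(\gamma\) sufficiently small. They showed that the limit \eqref{def} exists and equals the action of the solution of \eqref{SP} that emanates from \(\gamma=0\). (They write the equations in coordinates adapted to a decomposition of \(K\) into \(k\)-th powers.) They then used the formula at optimized angles, where it is supported by numerical evidence only, in their estimate that about fourteen layers match the best classical solver they tested on random \(8\)-SAT. For general constraints, \cite{BCMMV} evaluates \(P_n\) at depth one for finite \(n\), and sums of the quadratic type that arises for \(k=2\) are studied further in \cite{BSSP}. The multinomial theorem of Basso, Gamarnik, Mei and Zhou \cite{BGMZ} holds at all angles, but it concerns quantities such as the mean energy rather than exponentially small probabilities. To our knowledge, even the existence of the limit \eqref{def} at general angles was open. The difficulty is that \(P_n\) is a sum of complex terms with exponentially strong cancellation.

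Our results are arranged in two sections. In Section 2, after some auxiliary results, we determine the exponent without any restriction. Let \(\G=\mathrm{GL}_q(\C)\), \(\U=\mathrm U(q)\) and \(\check g=(g^{-1})^T\). We call a smooth singular cycle of dimension \(q^2\) in \(\G\) \emph{essential} if it is homologous to a nonzero multiple of \(\U\). Theorem \ref{main} states that the limit \eqref{def} always exists and that
\begin{equation}\label{formula}f(\beta,\gamma)=\sup_{\lambda\in(0,\infty)^q}\ \inf_{\Gamma\text{ essential}}\ \max_{g\in\Gamma}\ A\big(g^*\Lambda g,\ \check g^*\Lambda\check g\big),\qquad\Lambda=\diag(\lambda).\end{equation}

In Section 3 we connect \eqref{formula} with \eqref{SP}. We call \(\beta\) \emph{admissible} if no nonempty subsum of the \(2^p\) numbers
\[\prod_{j\notin J}\cos\frac{\beta_j}2\prod_{j\in J}\Big(-i\sin\frac{\beta_j}2\Big),\qquad J\subset\{0,\ldots,p-1\},\]
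vanishes. These are the numbers \(\sqrt2\,b_s\) for either fixed value of \(s_p\). They are linearly independent functions of \(\beta\), so the admissible angles form an open set of full measure. For admissible \(\beta\) and all \(\gamma\), Theorem \ref{saddle} provides a positive semidefinite solution of \eqref{SP} with
\begin{equation}\label{value}f(\beta,\gamma)=\log B(h)-(k-1)K(\nu)-r.\end{equation}
For \(k\)-SAT, Theorem \ref{cont} shows that the small-angle solution remains the correct one until it degenerates or ties with another positive semidefinite solution. Theorem \ref{trans} shows that it does not always remain correct: for \(p=1\) and \(r\geq\alpha_0 2^k/k\), with an absolute constant \(\alpha_0\), the exponent is not analytic in the angles. For large \(k\) this range contains the satisfiability threshold, which is asymptotic to \(2^k\log2\) \cite{AP}.

The main tool is Lemma \ref{key}, which says that the upper bound obtained by deforming the contour is sharp for certain vector-valued integrals over \(\U\). Minimizing the maximum modulus over a homology class is a classical principle of the multivariate saddle point method (see \cite{PW}). For a \(\U\)-invariant norm in finite dimensions, the growth of such integrals was found by Zhang \cite{Zhang} and by Franks and Walter \cite{FW}, and scalar integrals over tori were studied by Duistermaat and van der Kallen \cite{DK}. The norms occurring here are not invariant. Gaussian integral representations of \(P_n\) appear in \cite{BM}, and positive semidefinite fixed points are familiar from belief propagation on double-edge factor graphs \cite{CV}. In Section 3 we also borrow the graph selector argument of symplectic topology (see \cite{PPS}).

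\section{Minimax formula for the average success probability}

We first recall the results from invariant theory and complex analysis that we need (see \cite{KN} for (a), \cite{Mat} for (b) and \cite{GR} for (c) and (d)).

\begin{theorem}\label{known} Let \(\pi\) be a finite-dimensional rational representation of \(\G\) with a \(\U\)-invariant inner product.
\begin{itemize}
\item[(a)] If \(\langle d\pi(Y)w,w\rangle=0\) for all \(q\times q\) matrices \(Y\), then the orbit of \(w\) is closed.
\item[(b)] If the orbit of \(w\) is closed, then the stabilizer of \(w\) is reductive, that is, it is the complexification of a compact subgroup.
\item[(c)] On a Stein manifold of dimension \(d\), a holomorphic \(d\)-form whose integrals over all \(d\)-cycles vanish is the differential of a holomorphic \((d-1)\)-form.
\item[(d)] Let \(O\subset\C^m\) be a smooth closed algebraic variety whose ideal is generated by finitely many polynomials \(p_a\), and let \(\mathbb B\) be an open ball. Every holomorphic function on \(O\cap\mathbb B\) extends to \(\mathbb B\). Every holomorphic function on \(\mathbb B\) vanishing on \(O\cap\mathbb B\) equals \(\sum_ap_aV_a\) with \(V_a\) holomorphic on \(\mathbb B\).
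\end{itemize}
\end{theorem}

Put \(d=q^2\). Let \(\omega\) be the bi-invariant holomorphic \(d\)-form on \(\G\) that induces the Haar probability measure \(dU\) on \(\U\). As \(\G\) deformation retracts onto \(\U\), a \(d\)-cycle \(\Gamma\) is essential exactly if \(\int_\Gamma\omega\neq0\). For such a cycle and a holomorphic map \(u\) from \(\G\) to a Hilbert space, Stokes' theorem gives
\begin{equation}\label{stokes}\Big\|\int_\U u\,dU\Big\|=\Big|\int_\Gamma\omega\Big|^{-1}\Big\|\int_\Gamma u\,\omega\Big\|\leq C_\Gamma\max_\Gamma\|u\|.\end{equation}
The constant depends only on \(\Gamma\), and it can be taken to be one if \(\Gamma\) is a translate of \(\U\). For a continuous real function \(u\) on \(\G\) we write
\[\mm(u)=\inf_{\Gamma\text{ essential}}\ \max_\Gamma u.\]

\begin{lemma}\label{key} For \(\ell\geq0\) let \(\pi_\ell\) be a rational representation of \(\G\) on a finite-dimensional Hilbert space \(W_\ell\), unitary on \(\U\), with \(\|\pi_\ell(g)\|\leq\max(\|g\|,\|g^{-1}\|)^\ell\). Let \(v_\ell\in W_\ell\) satisfy \(\|v_\ell\|^{1/\ell}\to0\), and let \(D_\ell\) be invertible operators on \(W_\ell\) with \(\|D_\ell\|\leq C^\ell\). Suppose that \(W_0=\C\) is trivial, \(v_0=1\) and \(D_0=1\). Then the holomorphic map \(\psi(g)=(D_\ell\pi_\ell(g)v_\ell)_{\ell\geq0}\) into the Hilbert sum of the \(W_\ell\) satisfies
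\[\lim_{n\to\infty}J_n^{1/n}=\mm\big(\|\psi\|^2\big),\qquad\text{where}\quad J_n=\Big\|\int_\U\psi(U)^{\otimes n}\,dU\Big\|^2.\]
\end{lemma}

\begin{proof} The upper bound follows from \eqref{stokes}. We prove the lower bound in four steps, writing \(v=(v_\ell)_\ell\) and \(v^N=(v_\ell)_{\ell\leq N}\).

\emph{Step 1: Reduction to closed orbits.} Consider two operations on \(v\). The first replaces \(v\) by \(\pi(g)v\). The second replaces \(v\) by \(\lim_{t\to\infty}\pi(e^{tX})v\), where \(X\) is Hermitian and the limit exists in every \(W_\ell\). The first operation changes neither \(J_n\) nor \(\mm(\|\psi\|^2)\). In the second we have \(\|\pi_\ell(e^{tX})v_\ell\|\leq\|v_\ell\|\) for \(t\geq0\), so the hypotheses persist, and \(\psi(ge^{tX})\) converges locally uniformly in \(g\) to the new map. Hence \(J_n\) is unchanged. Since translates of essential cycles are essential, \(\mm(\|\psi\|^2)\) does not decrease. It therefore suffices to prove the lower bound after finitely many such operations.

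Among all vectors obtainable in this way, choose \(v\) together with a real vector space \(\mathfrak a\) of commuting Hermitian matrices annihilating \(v\) so that \(\dim\mathfrak a\) is maximal. Let \(\mathfrak p\) be the space of Hermitian matrices commuting with \(\mathfrak a\), and let \(\mathfrak p_0\) be the orthogonal complement of \(\mathfrak a\) in \(\mathfrak p\). For a unit vector \(X\in\mathfrak p_0\) the limit of \(\pi(e^{tX})v\) cannot exist, as it would be annihilated by \(\mathfrak a+\R X\). So for some \(\ell\) and \(t>0\) we have \(\|\pi_\ell(e^{tX})v_\ell\|>\|v_\ell\|\). This condition is open in \(X\), and \(\|\pi_\ell(e^{tX})v_\ell\|^2\) is convex in \(t\). By compactness of the unit sphere there is an \(N_0\) such that, for all \(N\geq N_0\), the function \(\|\pi(e^X)v^N\|\) tends to infinity as \(X\to\infty\) in \(\mathfrak p_0\).

Let \(w=\pi(e^X)v^N\) realize its minimum. By the polar decomposition, \(w\) has minimal norm in its orbit under the centralizer of \(\mathfrak a\). Thus \(\langle d\pi(Y)w,w\rangle=0\) for \(Y\in\mathfrak p+i\mathfrak p\). The same holds for \(Y=[Z,Y']\) with \(Z\in\mathfrak a\), because \(d\pi(Z)\) is Hermitian and annihilates \(w\). These two kinds of matrices span all matrices. By Theorem \ref{known}(a), the orbit of \(v^N\) is closed for all \(N\geq N_0\).

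\emph{Step 2: Reduction to finite dimension.} The stabilizers of the \(v^N\) form a decreasing sequence of algebraic groups. After enlarging \(N_0\), they all equal the stabilizer \(\mathcal H\) of \(v\). Let \(\psi_N\) be the truncation of \(\psi\) to \(\ell\leq N\). As the orbit of \(v^{N_0}\) is closed and the \(D_\ell\) are invertible, the set
\[\big\{g:\ \|\psi_{N_0}(g)\|^2\leq\mm(\|\psi\|^2)+1\big\}\]
is compact modulo \(\mathcal H\). On this set \(\|\psi_N\|^2\) increases uniformly to \(\|\psi\|^2\), and it contains every nearly optimal cycle for \(\|\psi_N\|^2\), \(N\geq N_0\). Hence \(\mm(\|\psi_N\|^2)\to\mm(\|\psi\|^2)\). Truncation is an orthogonal projection and does not increase \(J_n\), so we may replace \(\psi\) by \(\psi_N\).

Now \(\psi=(1,\xi)\), where \(\xi\) maps \(\G\) onto a closed orbit \(O\cong\G/\mathcal H\) of the linear action \(D\pi D^{-1}\) on a finite-dimensional Hilbert space \(E\). Expanding \((1+\langle\xi(U),\xi(V)\rangle)^n\) yields
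\begin{equation}\label{binom}J_n=\sum_{m=0}^n\binom nm a_m^2,\qquad a_m=\Big\|\int_\U\xi(U)^{\otimes m}dU\Big\|.\end{equation}
With \(\tau=\mm(\|\xi\|)\) we must show \(\liminf J_n^{1/n}\geq1+\tau^2\). This is clear if \(\tau=0\), so we fix \(0<t<t'<\tau\).

\emph{Step 3: An identity on a ball.} The Stein open set \(\Omega=\{\|\xi\|<t'\}\) contains no essential cycle. By Theorem \ref{known}(c), \(\omega\) has a holomorphic primitive on \(\Omega\). Write it as \(\sum_iu_i\,\iota_{X_i}\omega\), where \(X_1,\ldots,X_d\) is a basis of the right-invariant holomorphic vector fields. These fields preserve \(\omega\), so that
\[\sum_iX_iu_i=1\quad\text{on }\Omega.\]
Both \(\Omega\) and the \(X_i\) are invariant under right translation by \(\mathcal H\). By Theorem \ref{known}(b), averaging the \(u_i\) over a maximal compact subgroup of \(\mathcal H\) makes them \(\mathcal H\)-invariant and preserves the identity. They then are holomorphic functions on \(O\cap\mathbb B\), where \(\mathbb B\) is the open ball of radius \(t'\) about the origin of \(E\). Under \(\xi\), the field \(X_i\) corresponds to a linear vector field \(Y_i\) on \(E\). Both parts of Theorem \ref{known}(d) now give holomorphic functions \(U_i,V_a\) with
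\begin{equation}\label{cert}1=\sum_iY_iU_i+\sum_ap_aV_a\quad\text{on }\mathbb B,\end{equation}
where the polynomials \(p_a\) generate the ideal of \(O\). This includes the case in which \(\Omega\) is empty.

\emph{Step 4: Truncation of the identity.} Let \(L\geq1\) bound the degrees of the \(p_a\). For \(j\geq1\) put
\[R_j=1-\sum_iY_iU_i^{<j}-\sum_ap_aV_a^{<j},\]
where the superscript denotes the part of the Taylor series of degree less than \(j\). We have \(p_a\circ\xi=0\), and \(\int_\U X_iu\,dU=0\) for every holomorphic \(u\) on \(\G\). Therefore
\begin{equation}\label{one}\int_\U R_j(\xi(U))\,dU=1.\end{equation}
The \(Y_i\) preserve degrees, so by \eqref{cert} the polynomial \(R_j\) has nonzero homogeneous parts only in degrees \(j\leq m<j+L\). These parts involve only the \(p_a\) and the homogeneous parts of the \(V_a\) of degrees \(j-L,\ldots,j-1\). By Cauchy's estimates they are bounded by \(Ct^{-j}\) on the unit sphere, with \(C\) independent of \(j\).

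A homogeneous polynomial of degree \(m\) has the form \(\langle z^{\otimes m},T\rangle\) with a symmetric tensor \(T\), and \(\|T\|^2\) is \(\binom{m+\dim E-1}{m}\) times its mean square on the unit sphere. Thus \eqref{one} implies
\[\max_{j\leq m<j+L}a_m\geq c\,j^{-\dim E}\,t^j\qquad\text{for all }j\geq1,\]
with some \(c>0\). Inserting this with \(j=\lfloor nt^2/(1+t^2)\rfloor\) into \eqref{binom} and using Stirling's formula, we get \(\liminf J_n^{1/n}\geq1+t^2\). It remains to let \(t\to\tau\).
\end{proof}

To apply the lemma we introduce a kernel on \(\G\). It contains a parameter \(0\leq\eps\leq1\) that is needed only in Section 3. For \(\lambda\in(0,\infty)^q\) put
\[B_\eps(h)=B(h)e^{\eps\tr h},\qquad F_\eps(\nu)=e^{K(\nu)+\eps\tr\nu},\qquad \Phi(g,g_1)=B_\eps(g_1^*\Lambda g)\,F_\eps(\check g_1^*\Lambda\check g),\]
\[\varphi_\eps(\lambda,g)=\log\Phi(g,g),\qquad\mu_\eps(\lambda)=\mm\big(\varphi_\eps(\lambda,\cdot)\big),\qquad J_n(\lambda)=\int_\U\int_\U\Phi(U,V)^n\,dU\,dV.\]

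\begin{lemma}\label{gram} The functions \(\varphi_\eps\), \(\mu_\eps\) and \(\log J_n\) are nonnegative and nondecreasing in each \(\lambda_i\), and \(\mu_\eps\) is convex in \((\log\lambda_1,\ldots,\log\lambda_q)\). Moreover, \(\frac1n\log J_n(\lambda)\to\mu_\eps(\lambda)\), and for every essential cycle \(\Gamma\)
\begin{equation}\label{bounds}J_n(\lambda)\leq C_\Gamma^2\exp\Big(n\max_\Gamma\varphi_\eps(\lambda,\cdot)\Big),\qquad \frac1n\log J_n(\lambda)\leq C(1+|\lambda|)^{2k/(k+1)},\end{equation}
where \(C\) depends only on \(k,p,r\).
\end{lemma}

\begin{proof} We say that an entire function is of positive type if it equals \(\sum_\ell\tr(M_\ell h^{\otimes\ell})\) with positive semidefinite operators \(M_\ell\). The function \(B\) is of positive type, with
\[M_\ell=\frac1{\ell!}\sum_{s,t}\rho_{st}\,|t,\ldots,t\rangle\langle s,\ldots,s|.\]
So are \(K\) and the trace, and the property is preserved by sums, products and exponentials. Let \(M_i\) and \(M'_j\) be such coefficients for \(B_\eps\) and \(F_\eps\).

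Let \(W_\ell\) be the direct sum, over \(i+j=\ell\), of the spaces of operators on \((\C^q)^{\otimes i}\otimes(\C^q)^{\otimes j}\), with the Hilbert--Schmidt norm. Let \(\pi_\ell(g)\) and \(D_\ell\) be left multiplication by \(g^{\otimes i}\otimes\check g^{\otimes j}\) and by \((\Lambda^{1/2})^{\otimes\ell}\), and let \(v_\ell=((M_i\otimes M'_j)^{1/2})_{i+j=\ell}\). The numbers \(\|v_\ell\|^2\) are the Taylor coefficients of the entire function \(B_\eps(zI)F_\eps(zI)\), and \(v_0=1\). The hypotheses of Lemma \ref{key} therefore hold, and \(\Phi(g,g_1)=\langle\psi(g),\psi(g_1)\rangle\). This gives the convergence, and \eqref{stokes} gives the first bound.

The operators \(D_\ell\) are diagonal in a fixed orthonormal basis, with monomials in the \(\lambda_i^{1/2}\) as entries. Hence \(\Phi(g,g)\) and \(J_n(\lambda)\) are power series in \(\lambda\) with nonnegative coefficients and constant term one. This implies the claims on sign, monotonicity and convexity.

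Finally, on the cycle \(\Gamma=a\,\U\) with \(a\geq1\) we have \(\varphi_\eps\leq C(1+a^2|\lambda|+a^{-2k}|\lambda|^k)\). The choice \(a^2=(1+|\lambda|)^{(k-1)/(k+1)}\) proves the second bound.
\end{proof}

\begin{lemma}\label{rep} Let \(\eps=0\) and \(\Delta(\lambda)=\prod_i\lambda_i\prod_{i<j}(\lambda_i^2-\lambda_j^2)^2\). There is a constant \(c_q>0\) such that
\[P_n=c_q\,n^{q^2}e^{-rn}\int_{(0,\infty)^q}J_n(\lambda)\,e^{-n|\lambda|^2}\Delta(\lambda)\,d\lambda.\]
\end{lemma}

\begin{proof} Expand \(\Psi\) and its conjugate in the computational basis at every layer. The success probability of an instance becomes a sum over \(x,y\in S^n\). Each summand is \(\prod_i\rho_{x_iy_i}\) times one factor \(\chi_\sigma(x_{i_1},\ldots,x_{i_k})\overline{\chi_\sigma(y_{i_1},\ldots,y_{i_k})}\) per constraint. The mean of such a factor is \(K(\nu^{xy})/r\), where \(n\nu^{xy}_{st}\) is the number of \(i\) with \((x_i,y_i)=(s,t)\). Averaging over the Poisson number of constraints gives
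\[e^{rn}P_n=\sum_{x,y}\Big(\prod_i\rho_{x_iy_i}\Big)e^{nK(\nu^{xy})},\qquad\text{while}\qquad B(h)^n=\sum_{x,y}\Big(\prod_i\rho_{x_iy_i}\Big)e^{n(h,\nu^{xy})}.\]
Let \(h\) have independent centered complex Gaussian entries of variance \(1/n\). A homogeneous polynomial \(R\) of degree \(m\) satisfies \(\E[n^m(h,\nu)^mR(\bar h)]=m!\,R(\nu)\), as one checks on monomials. Writing \([\,\cdot\,]_m\) for the homogeneous part of degree \(m\), we obtain
\[e^{rn}P_n=\sum_{m\geq0}\E\Big\{[B^n]_m(h)\,[e^{nK}]_m(\bar h)\Big\}.\]
We may write \(h=V^*\Lambda U\), with \(U,V,\lambda\) independent, \(U,V\) Haar distributed and \(\lambda\) of density \(c_qn^{q^2}e^{-n|\lambda|^2}\Delta(\lambda)\). Then \(\bar h=\check V^*\Lambda\check U\).

For fixed \(\lambda\), the average of \([B^n]_m(h)[e^{nK}]_{m'}(\bar h)\) over \(U,V\) vanishes if \(m\neq m'\), as is seen by multiplying \(U\) by a phase. If \(m=m'\), both factors are of positive type, so the average is a squared norm as in the previous proof. These nonnegative averages add up to \(J_n(\lambda)\), and Tonelli's theorem completes the proof.
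\end{proof}

We can now prove the first main result.

\begin{theorem}[Minimax formula]\label{main} For every distribution of \(\sigma\), every \(r>0\), every depth \(p\) and all \(\beta,\gamma\in\R^p\), the limit \eqref{def} exists and is given by \eqref{formula}. The function \(f\) is upper semicontinuous, and
\[\lim_{n\to\infty}\frac1n\log\max_{\beta,\gamma}P_n(\beta,\gamma)=\max_{\beta,\gamma}f(\beta,\gamma).\]
\end{theorem}

\begin{proof} Put
\[f_\eps=-r+\sup_\lambda\big(\mu_\eps(\lambda)-|\lambda|^2\big),\]
which is finite by \eqref{bounds}. Since \((g^*\Lambda g,\check g^*\Lambda\check g)=|\lambda|^2\), the right-hand side of \eqref{formula} is \(f_0\).

For the lower bound, restrict the integral in Lemma \ref{rep} to a small cube with lower corner \(\lambda\). The monotonicity and the convergence in Lemma \ref{gram} give \(\liminf\frac1n\log P_n\geq-r+\mu_0(\lambda)-|\lambda|^2\) when the cube shrinks. Hence \(\liminf\frac1n\log P_n\geq f_0\).

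For the upper bound, fix the angles, let \(f^\circ\) be the value of \(f_0\) there, and let \(\delta>0\). We claim that for all nearby angles, all small \(\eps\geq0\) and all \(n,\lambda\),
\begin{equation}\label{unif}J_n(\lambda)e^{-n|\lambda|^2}\leq C\exp\big(n(f^\circ+r+\delta)-|\lambda|^2/2\big).\end{equation}
For \(|\lambda|\) larger than some \(R\) this follows from the second bound in \eqref{bounds}. Cover the remaining region by finitely many cubes on each of which \(|\lambda|^2\) varies by less than \(\delta/2\). For the upper corner \(\lambda'\) of each cube choose an essential cycle on which \(\varphi_0(\lambda',\cdot)<f^\circ+r+|\lambda'|^2+\delta/2\). These finitely many strict inequalities persist for nearby angles and small \(\eps\). Monotonicity and the first bound in \eqref{bounds} now give \eqref{unif}.

Integration of \eqref{unif} shows that \(P_n\leq Cn^{q^2}e^{n(f^\circ+\delta)}\) uniformly near the given angles. Thus \(f=f_0\). Taking \(n\)-th roots in \eqref{unif} shows that \(f_\eps\leq f^\circ+\delta\) for nearby angles and small \(\eps\). So \(f\) is upper semicontinuous and, because \(f_\eps\geq f_0\),
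\begin{equation}\label{epslim}\lim_{\eps\to0}f_\eps=f.\end{equation}
The last assertion of the theorem follows from the locally uniform upper bound, since \(P_n\) has period \(4\pi\) in each angle.
\end{proof}

\begin{remark} We have used only that \(\rho\) is positive semidefinite with entries adding up to one and that \(\chi_\sigma\) is bounded. Passing to tensor powers of \(\rho\) and \(\chi_\sigma\), we see that every positive integer moment of the success probability has an exponent of the form \eqref{formula}. The same holds for \(\E\langle\Psi,e^{\theta H}\Psi\rangle\) with real \(\theta\), upon replacing the factor \(1-\sigma\) in \(\chi_\sigma\) by \(e^{\theta\sigma/2}\).
\end{remark}

\section{Saddle point equations for the average success probability}

We next show that the minimax is realized by a solution of \eqref{SP}. Admissibility enters only through the following lemma.

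\begin{lemma}\label{coercive} If \(\beta\) is admissible, there is a \(\delta>0\) such that \(B(h)\geq\max(1,\delta\|h\|)\) for all positive semidefinite \(h\). The same \(\delta\) works in a neighbourhood of \(\beta\).
\end{lemma}

\begin{proof} Write \(h_{st}=\langle a_s,a_t\rangle\), with the inner product linear in the first argument. Then
\[B(h)=1+\sum_{\ell\geq1}\frac1{\ell!}\sum_{y\in\{0,1\}}\Big\|\sum_{s:\,s_p=y}b_s\,a_s^{\otimes\ell}\Big\|^2.\]
Suppose that the terms with \(1\leq\ell\leq q\) vanish. Apply a linear form that is injective on \(\{0\}\cup\{a_s:s\in S\}\). By Vandermonde's determinant, for every \(y\) and every \(a\neq0\) the sum of the \(b_s\) with \(s_p=y\) and \(a_s=a\) is zero. Admissibility forces \(h=0\). By compactness, the sum of these \(q\) terms is bounded below on \(\|h\|=1\), locally uniformly in \(\beta\). Each of them is homogeneous in \(h\) of degree at least one, and the claim follows.
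\end{proof}

\begin{theorem}[Positive semidefinite saddle point]\label{saddle} Let \(\beta\) be admissible and let \(\gamma\), \(r\) and the distribution of \(\sigma\) be arbitrary. Then \eqref{SP} has a solution in positive semidefinite matrices \(h,\nu\) for which \eqref{value} holds. It can be chosen in a bounded set that is independent of \(\gamma\) and locally independent of \(\beta\).
\end{theorem}

\begin{proof} We first fix \(0<\eps\leq1\) and abbreviate \(\varphi=\varphi_\eps\), \(\mu=\mu_\eps\), \(h=g^*\Lambda g\) and \(\nu=\check g^*\Lambda\check g\). Then \(\varphi=\varphi_0+\eps(\tr h+\tr\nu)\).

\emph{The maximum in \(\lambda\).} The \(i\)-th rows of \(g\) and \(\check g\) have bilinear product one, so their squared norms add up to at least two. Hence \(\partial\varphi/\partial\lambda_i\geq2\eps\), and \(\mu\) increases in \(\lambda_i\) with slope at least \(2\eps\). Raising a coordinate \(\lambda_i<\eps\) to \(\eps\) therefore does not decrease \(\mu-|\lambda|^2\). By Lemma \ref{gram}, this function is continuous and attains its maximum at a point \(\lambda^\eps\in(0,\infty)^q\). Both \(|\lambda^\eps|\) and \(\mu(\lambda^\eps)\) are bounded in terms of \(k,p,r\).

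In logarithmic coordinates \(\mu\) is convex, and at \(\lambda^\eps\) it is touched from above by the smooth function \(|\lambda|^2+\text{const}\). Its subgradient there is thus unique. Consequently
\begin{equation}\label{grad}\nabla\mu(\lambda)\to2\lambda^\eps\end{equation}
as \(\lambda\to\lambda^\eps\) through points at which \(\mu\) is differentiable.

\emph{Critical points in \(g\).} Since \(\varphi\geq\eps(\tr h+\tr\nu)\), the function \(\varphi(\lambda,\cdot)\) is proper on \(\G\), locally uniformly in \(\lambda\). Hence \(\mu(\lambda)\) is one of its critical values, for otherwise the gradient flow would push a nearly optimal cycle below the level \(\mu(\lambda)\). We claim that, for almost every \(\lambda\), each critical point \(g\) at this level satisfies
\begin{equation}\label{selector}\nabla_\lambda\varphi(\lambda,g)=\nabla\mu(\lambda).\end{equation}
The real analytic set \(\{(\lambda,g):d_g\varphi=0\}\) is a countable union of smooth manifolds. By Sard's theorem, almost every \(\lambda\) is a regular value of all their projections to \(\lambda\)-space. The regular points are covered by countably many product charts with coordinates \((\lambda,y)\). On such a chart we have \(d\varphi=\nabla_\lambda\varphi\cdot d\lambda\). So \(\varphi\) restricts to a smooth function \(u\) of \(\lambda\) alone, with \(\nabla u=\nabla_\lambda\varphi\). As \(\mu\) is locally Lipschitz, \(\nabla u=\nabla\mu\) almost everywhere on \(\{u=\mu\}\). This proves \eqref{selector}.

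\emph{The equations.} Consider the Hermitian matrices
\[P=g\,\big(\nabla\log B_\eps(h)\big)^Tg^*,\qquad Q=(g^*)^{-1}\big(\nabla\log F_\eps(\nu)\big)\,g^{-1}.\]
Using \(\nu^T=g^{-1}\Lambda(g^*)^{-1}\), we compute
\[\frac{\partial\varphi}{\partial\lambda_i}=P_{ii}+Q_{ii},\qquad\frac d{dt}\Big|_{t=0}\varphi(\lambda,e^{tX}g)=2\Re\tr\big((P\Lambda-\Lambda Q)X\big).\]
At a critical point in \(g\) we thus have \(P\Lambda=\Lambda Q\). Taking adjoints gives \(\Lambda P=Q\Lambda\), whence \(P\Lambda^2=\Lambda^2P\). If the \(\lambda_i\) are distinct, \(P\) is diagonal and \(Q=P\). By \eqref{selector}, for almost every \(\lambda\) there is a \(g\) with \(\varphi(\lambda,g)=\mu(\lambda)\) and \(P=Q=\frac12\diag\nabla\mu(\lambda)\).

Let \(\lambda\to\lambda^\eps\) through such points. By properness and \eqref{grad}, a subsequence of the corresponding \(g\) converges to a point with \(P=Q=\diag(\lambda^\eps)\). Its positive definite matrices \(h_\eps,\nu_\eps\) satisfy
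\begin{equation}\label{pert}h_\eps=\nabla K(\nu_\eps)+\eps I,\qquad\nu_\eps=\frac{\nabla B(h_\eps)}{B(h_\eps)}+\eps I,\qquad f_\eps=A(h_\eps,\nu_\eps)+\eps\tr(h_\eps+\nu_\eps).\end{equation}

\emph{The limit \(\eps\to0\).} We have \(\log B(h_\eps)\leq\mu_\eps(\lambda^\eps)\). By Lemma \ref{coercive} the matrices \(h_\eps\) are bounded, and by \eqref{pert} so are the \(\nu_\eps\). These bounds have the asserted uniformity. By \eqref{epslim}, any limit point solves \eqref{SP} and has action \(f\). Finally, Euler's identity gives \((h,\nu)=kK(\nu)\), which turns \eqref{action} into \eqref{value}.
\end{proof}

From now on we consider random \(k\)-SAT. Eliminating \(h\), we write \eqref{SP} as \(\nu=T(\nu)\) on the affine space \(\mathcal A\) of matrices whose entries add up to one and vanish for \(s_p\neq t_p\). A solution is called \emph{regular} if \(1\) is not an eigenvalue of the derivative of \(T\) on \(\mathcal A\). A regular solution and its action \(A(\nabla K(\nu),\nu)\) extend real analytically to nearby angles.

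For \(\gamma=0\) we have \(K(\nu)=r(1-2^{-k})(\sum_{s,t}\nu_{st})^k\) on the linear span of \(\mathcal A\), so \(T\) is the constant map \(\rho\). Thus \(\rho\) is the only solution at \(\gamma=0\), and it is regular.

\begin{theorem}[Continuation from small angles]\label{cont} Consider random \(k\)-SAT with any \(k\geq2\), and let \(\beta\) be admissible.
\begin{itemize}
\item[(i)] Near \((\beta,0)\), the exponent \(f\) is the action of the solution emanating from \(\rho\).
\item[(ii)] If no \(\gamma_j\) lies in \(4\pi\mathbb Z\), then \(f\) is continuous at \((\beta,\gamma)\).
\item[(iii)] Consider a path of angles that starts at \((\beta,0)\) and afterwards runs through points as in (ii). Suppose that \(\rho\) continues along it as a regular solution, and that at no point of the path another positive semidefinite solution has the same action. Then this action equals \(f\) along the whole path.
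\end{itemize}
\end{theorem}

\begin{proof} (i) As the angles tend to \((\beta,0)\), the solutions from Theorem \ref{saddle} stay bounded, and \(B(h)\geq1\) for them. Every limit point is a solution at \(\gamma=0\) and hence equals \(\rho\). The uniqueness in the implicit function theorem gives the claim.

(ii) By Theorem \ref{main} only lower semicontinuity remains. It suffices to show that \(\mu_0(\lambda)\) is continuous in the angles for each \(\lambda\). This holds if each sublevel set of \(\varphi_0(\lambda,\cdot)\) stays in a fixed compact set for nearby angles, since all nearly optimal cycles then lie in such a set.

A bound on \(\varphi_0\) bounds both \(B(h)\) and \(K(\nu)\). By Lemma \ref{coercive} it bounds \(g\), so that \(\nu\succeq\delta I\) for some \(\delta>0\). Then \(\nu^{\otimes k}\succeq\delta^{k-1}I^{\otimes(k-1)}\otimes\nu\). Keep in \(K\) only the clause with \(\mathbf e=(1,\ldots,1)\). For \(J\subset\{0,\ldots,p\}\), setting its first \(k-1\) arguments equal to the indicator of \(J\) turns \(\chi_\sigma\) into
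\[\chi_J(s)=\prod_{j\in J}\big(1+(z_j-1)s_j\big),\qquad z_j=e^{-i\gamma_j/2}\ \ (j<p),\quad z_p=0.\]
As all \(z_j\neq1\), these functions form a basis of \(\C^S\). Therefore
\[K(\nu)\geq r2^{-k}\delta^{k-1}\sum_J\sum_{s,t}\chi_J(s)\overline{\chi_J(t)}\,\nu_{st}\geq\delta'\tr\nu,\]
with \(\delta'>0\) locally uniform in the angles. So \(\nu\), and with it \(g^{-1}\), is bounded too.

(iii) By (i), equality holds on an initial segment. By (ii), the set of points of the path where it holds is closed. It is also open. Indeed, when the angles approach such a point, any limit of solutions from Theorem \ref{saddle} is a positive semidefinite solution with action \(f\). By hypothesis it is the continued solution, and we conclude by regularity as in (i).
\end{proof}

The last theorem shows that the continuation of the small-angle formula cannot replace \eqref{formula}.

\begin{theorem}[Phase transition in the angles]\label{trans} There is an absolute constant \(\alpha_0\) with the following property. For random \(k\)-SAT with \(k\geq2\), \(p=1\) and \(r\geq\alpha_02^k/k\), there is a path in \((0,\pi)\times\R\), starting at \(\gamma=0\), along which \(\rho\) continues as a regular solution whose action at the endpoint differs from \(f\). In particular, \(f\) is not real analytic on \((0,\pi)\times\R\).
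\end{theorem}

\begin{proof} We construct two such paths with a common endpoint at which the two actions have different germs. Put
\[\alpha=kr2^{-k},\qquad\eta=e^{-i\gamma/2}-1,\qquad\tau=\tan(\beta/2).\]
For \(\nu\in\mathcal A\) let \(a,u,\tilde u,y\) be the sums of the entries \(\nu_{st}\) with \(s_0=s_1=t_0\), with \(s_0\neq s_1=t_0\), with \(s_0=s_1\neq t_0\), and with \(s_0=t_0\neq s_1\), respectively. They add up to one, and for \(\nu=\rho\) they are in the ratio \(1:-i\tau:i\tau:\tau^2\). Expanding \(\chi_\sigma\overline{\chi_\sigma}\) and summing over \(\mathbf e\), we find on \(\mathcal A\)
\[K=\text{const}+\frac\alpha k\Big(-\eta(a+\tilde u)^k-\bar\eta(a+u)^k+|\eta|^2\big((a+y)^k-a^k\big)\Big).\]
So \(T\) factors through these four sums, and \(\nu=T(\nu)\) is equivalent, including regularity, to
\begin{align*}
u/a&=-i\tau\exp\Big\{\alpha\eta(a+\tilde u)^{k-1}-\alpha|\eta|^2\big((a+y)^{k-1}-a^{k-1}\big)\Big\},\\
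\tilde u/a&=i\tau\exp\Big\{\alpha\bar\eta(a+u)^{k-1}-\alpha|\eta|^2\big((a+y)^{k-1}-a^{k-1}\big)\Big\},\\
y/a&=\tau^2\exp\Big\{\alpha\eta(a+\tilde u)^{k-1}+\alpha\bar\eta(a+u)^{k-1}+\alpha|\eta|^2a^{k-1}\Big\}.
\end{align*}
Write \(\gamma=2\kappa/\alpha\) and let \(N\) be a large integer. At \(\tau=0\) this system has the regular solution \(u=\tilde u=y=0\). For sufficiently small \(\tau>0\) we can therefore continue \(\rho\) from \(\kappa=0\) to \(\kappa=2\pi N\), with \(u,\tilde u,y\) as small as we please. Both paths begin with this segment.

For \(|\kappa-2\pi N|<\pi/2\) we use the variables
\[z=(k-1)\kappa\tau e^{-i\kappa},\quad w=i(k-1)\kappa\frac ua,\quad\tilde w=-i(k-1)\kappa\frac{\tilde u}a,\quad\zeta=(k-1)^2\kappa^2\frac ya.\]
The map \((\tau,\kappa)\mapsto z\) is a diffeomorphism onto the right half-plane. For bounded \(w,\tilde w,\zeta\) we have, uniformly in \(k\),
\[(a+\tilde u)^{k-1}=1-\frac w{i\kappa}+O(\kappa^{-2}),\qquad(a+u)^{k-1}=1+\frac{\tilde w}{i\kappa}+O(\kappa^{-2}),\]
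and \(a^{k-1}\) and \((a+y)^{k-1}\) are bounded. Furthermore, \(\alpha\eta=-i\kappa+O(\kappa^2/\alpha)\) and \(\alpha|\eta|^2=O(\kappa^2/\alpha)\). With \(\delta=1/N+N^2/\alpha\) the system becomes
\begin{equation}\label{lambert}w=ze^{w+O(\delta)},\qquad\tilde w=\bar ze^{\tilde w+O(\delta)},\qquad\zeta=|z|^2e^{w+\tilde w+O(\delta)}.\end{equation}
The error terms are holomorphic in \((w,\tilde w,\zeta)\) and uniform on bounded sets.

The equation \(w=ze^w\) has a square root branch point at \(z=1/e\). It exchanges the two real solutions \(w_1<1<w_2\) that exist for \(0<z<1/e\). Since \(z\,dw/dz=w/(1-w)\), we can fix a point \(z_*\) slightly above this interval with \(\Im w_1(z_*)>0>\Im w_2(z_*)\). Fix two paths from \(0\) to \(z_*\) in the right half-plane, both starting along the real axis. The first is direct and the second goes once around \(1/e\). Starting from \(w=0\), they lead to \(w_1(z_*)\) and \(w_2(z_*)\).

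Without its error terms, \eqref{lambert} is regular along both paths. We choose \(N\) and then \(\alpha_0\) so that \(\delta\) is small, independently of \(k\). By the implicit function theorem, the exact system then has regular solutions along both paths within \(O(\delta)\) of the unperturbed ones, and for small \(z\) they join the initial segment.

By stationarity, the derivative of the action of a regular solution with respect to \(\tau\) comes only from \(\rho\). This gives
\[\tau\frac{\partial A}{\partial\tau}+\frac{2\tau^2}{1+\tau^2}=\Re(u+\tilde u+2y)=\frac{2\Im w_j(z_*)+O(\delta)}{(k-1)\kappa}\]
at the end of the \(j\)-th path. For small \(\delta\) the two values differ. So at least one of the two germs is not the germ of \(f\), and a slight extension of that path has the required property.

Finally, all \(\beta\in(0,\pi)\) are admissible for \(p=1\). If \(f\) were real analytic, Theorem \ref{cont}(i) and analytic continuation would force it to equal the action along this path, a contradiction.
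\end{proof}

\begin{remark} Like the formula in \cite{BM}, our results concern the average over instances and not the median. We have not checked the hypothesis of Theorem \ref{cont}(iii) at the optimized angles of \cite{BM}, so we make no claim about the numerical exponents reported there. At every admissible \(\beta\), however, the true exponent is the action of a positive semidefinite solution of their equations, and \eqref{formula} determines its value.
\end{remark}

\end{document}
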